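\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,stmaryrd}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\P{{\mathrm P}}
\def\E{{\mathrm E}}
\def\d{{\mathrm d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sT}{\mathsf T}
\newcommand{\zahl}[1]{\llbracket #1\rrbracket}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks

\begin{document}

\title{\LARGE On boosting Chatterjee's rank correlation to the parametric rate}
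\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{LH} showed that Chatterjee's rank correlation, rebuilt from $M$ right nearest neighbors, detects Gaussian dependence at a nearly parametric rate. They proved their detection boundary sharp for $M=o(n^{1/4})$ and conjectured that it is always sharp. We find the limiting null distribution and the limiting power function for every $M=o(n)$. The conjecture holds for $M$ up to order $(n/\log n)^{2/3}$ and fails beyond it, by at most a logarithmic factor. No $M=o(n)$ gives the parametric rate. We then reach that rate with two nearest neighbor coefficients, both strongly consistent for the original dependence measure. The first weights the neighbors harmonically and has Pitman efficiency $0.93$ relative to Pearson's test. The second is a penalized maximum over $M$. It attains the parametric rate in every regular model in which some test does, and it is minimax optimal, up to a power of $\log\log n$, simultaneously over a range of H\"older classes.
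\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that $n$ independent copies of a pair of real random variables $(X,Y)$ are observed. It is convenient to have a single statistic that both measures how strongly $Y$ depends on $X$ and gives a powerful test of
\begin{equation}\label{eq:H0}
H_0:\ \P_{(X,Y)}=\P_X\otimes\P_Y .
\end{equation}
This paper asks how well rank correlations based on nearest neighbors can serve the two purposes at once.

The rank correlation of \citet{Chatterjee} serves the first purpose well. It consistently estimates the measure $\xi$ of \citet{DSS}, whose extreme values $0$ and $1$ characterize independence and functional dependence. As a test it is weak. It has trivial power against the usual alternatives at distance $n^{-1/2}$ \citep{CaoBickel,SDH}, where tests such as that of \citet{Hoeffding} are rate optimal, and its detection boundary is $n^{-1/4}$ \citep{ADN}.

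\citet{DGS} suggested using more neighbors, and \citet{LH} introduced a coefficient $\xi_{n,M}$ that uses $M$ right nearest neighbors (NNs) of each point. Suppose that $\log n\prec M\prec n/(\log n)^{3/2}$ and that $(X,Y)$ is Gaussian with correlation $\rho_n\to0$. Their main theorem states that the power of the resulting test tends to one if
\begin{equation}\label{eq:zeta}
|\rho_n|\succ\zeta_{n,M}:=\big[(n^{1/2}M^{-3/2})\vee M^{-1/2}\big]\wedge\big[(nM)^{-1/4}\vee(n^{-1/2}M^{1/4})\big].
\end{equation}
This rate approaches $n^{-1/2}$ without reaching it. They obtained a converse and a central limit theorem for $M\prec n^{1/4}$, where the rate is no better than $n^{-5/16}$, and conjectured the converse for all $M$.

Other estimators of $\xi$ have since been built from blocks \citep{ZCZ,BRACE}, inverse distance weights \citep{Xia}, and cross-fitting \citep{DetteHan}. The work closest to ours is \citet{AD}, who derive the limiting Gaussian power function of a kernel estimator, with boundaries approaching $n^{-3/8}$. They also note that the nearly parametric regime of $\xi_{n,M}$ is not covered by its central limit theorem.

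We strengthen the theorem of Lin and Han in three ways.
\begin{enumerate}[itemsep=0ex,label=(\arabic*)]
\item For every $M=o(n)$ we prove a central limit theorem for $\xi_{n,M}$ and compute the limiting power. The exact boundary is obtained from $\zeta_{n,M}$ by dividing the first bracket in \eqref{eq:zeta} by $\sqrt{\log(n/M)}$. This decides the conjecture and shows that no such $M$ gives the parametric rate (Corollary~\ref{cor:uniform}).
\item The power formula holds for arbitrary nonincreasing weights on the neighbors that concentrate on the first $o(n)$ of them (Theorem~\ref{thm:power}). If the $m$-th neighbor has weight proportional to $1/(m\vee M)$, the boundary is exactly $n^{-1/2}$. For $1\prec M\prec n$ the Pitman efficiency then exceeds that of Spearman's and Kendall's tests (Corollary~\ref{cor:harmonic}).
\item A multiscale coefficient, which requires no choice of $M$, attains the rate $n^{-1/2}$ against every family that is differentiable in quadratic mean with a nonadditive score. It also adapts to unknown H\"older smoothness (Theorem~\ref{thm:multi}).
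\end{enumerate}

The main obstacle is that most of the relevant alternatives are not contiguous to the null, while the statistic fluctuates on a scale much smaller than $n^{-1/2}$. Our proofs rest on two facts:
\begin{itemize}[itemsep=0ex]
\item[(i)] the coefficient splits exactly into a linear rank statistic and a part that is invariant under $Y\mapsto-Y$ (Remark~\ref{rem:split});
\item[(ii)] under any continuous distribution, each part can be coupled to a deterministic shift of its null approximation, with a finite-sample error bound that depends on the distribution only through $\xi$ (Proposition~\ref{prop:coupling}).
\end{itemize}

\paragraph*{Paper organization.}
Section~\ref{sec:coef} defines the coefficients, Section~\ref{sec:test} treats the null hypothesis and the tests, and Section~\ref{sec:power} contains the results on power. The main proofs are in Section~\ref{sec:proof} and the others in the appendix. Numbered results of \citet{LH} are quoted from the arXiv version.

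\paragraph*{Notation.}
We write $\zahl n=\{1,\dots,n\}$, and $\vee,\wedge$ for maximum and minimum. For nonnegative sequences, $a_n\lesssim b_n$ means $a_n=O(b_n)$, $a_n\prec b_n$ means $a_n=o(b_n)$, $a_n\asymp b_n$ means $a_n\lesssim b_n\lesssim a_n$, and $a_n\sim b_n$ means $a_n/b_n\to1$. The Euclidean, Frobenius and operator norms are $\|\cdot\|_2$, $\|\cdot\|_{\rm F}$ and $\|\cdot\|_{\rm op}$, and $\|\cdot\|$ is the $L^2$ norm on $[0,1]$ or $[0,1]^2$. The standard normal density and distribution function are $\varphi$ and $\Phi$, and $Z_1,Z_2$ are independent standard normal variables. The letter $C$ denotes a universal constant that may change between occurrences.

\section{Correlation measures and coefficients}\label{sec:coef}

Let $\mathcal P_c$ be the set of bivariate laws with continuous marginals, and let $(X_i,Y_i)$, $i\in\zahl n$, be a sample from one of them, with $n\ge4$. Put $U=F_X(X)$ and $V=F_Y(Y)$, define $U_i,V_i$ in the same way, and let $R_i$ be the rank of $Y_i$. A subscript $[i]$ refers to the observation with the $i$-th smallest value of $X$.

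\subsection{Chatterjee's rank correlation and its revision}

On $\mathcal P_c$, the measure of \citet{DSS} can be written as
\[
\xi=\xi(\P)=6\|\delta\|^2,\qquad\delta(u,t):=\P(V\le t\mid U=u)-t .
\]
Let $j_m(i)$ be the index of the $m$-th right NN of $X_i$, with $j_m(i)=i$ if fewer than $m$ observations lie to the right of $X_i$. The coefficient of \citet{LH} is
\[
\xi_{n,M}:=-2+\frac{6\sum_{i=1}^n\sum_{m=1}^M\min\{R_i,R_{j_m(i)}\}}{(n+1)[nM+M(M+1)/4]} .
\]
For $M=1$ it differs from Chatterjee's coefficient by $O(1/n)$.

\subsection{Weighted and multiscale rank correlations}

Let $w=(w_1,\dots,w_n)$ satisfy $w_1\ge\dots\ge w_n\ge0$ and $\sum_mw_m=1$, and put
\[
W_k:=\sum_{m\ge k}w_m,\qquad\bar m:=\sum_mmw_m=\sum_kW_k .
\]
We call a sequence of such vectors, one for each $n$, \emph{admissible} if $\bar m/n\to0$. The \emph{weighted coefficient} is
\begin{equation}\label{eq:weighted}
\xi_{n,w}:=-2+\frac{6\sum_{i=1}^n\sum_{m=1}^nw_m\min\{R_i,R_{j_m(i)}\}}{(n+1)(n+\bar m/2)} .
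\end{equation}
The \emph{uniform weights} $w_m=M^{-1}\ind(m\le M)$ give $\xi_{n,M}$. The \emph{harmonic weights} are
\begin{equation}\label{eq:harmonic}
w_m=\frac1{\Lambda\,(m\vee M)},\qquad\Lambda:=\sum_{m=1}^n\frac1{m\vee M}\ge\log\frac nM .
\end{equation}
Both are admissible for $1\le M\prec n$, the latter because $\bar m\le n/\Lambda$.

For the second construction we arrange the ordered sample on a circle. Reading $i+m$ modulo $n$, define for $M\le n/4$
\[
\xi^\circ_{n,M}:=-2+\frac{6\sum_{i=1}^n\sum_{m=1}^M\min\{R_{[i]},R_{[i+m]}\}}{(n+1)nM}.
\]
With $\mathcal M_n:=\{1,2,4,8,\dots\}\cap[1,n/4]$, the \emph{multiscale coefficient} is
\begin{equation}\label{eq:multi}
\xi^\star_n:=\max_{M\in\mathcal M_n}\big\{\xi^\circ_{n,M}-\pen(M)\big\},\qquad\pen(M):=\frac{\log\log(n/M)}{\sqrt{nM}} .
\end{equation}

\begin{remark}[Odd and even parts]\label{rem:split}
Define a matrix $A=(a_{ij})$, vectors $b,c$ and a scalar $\kappa$ by
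\begin{equation}\label{eq:design}
\begin{gathered}
a_{ii}=0,\qquad a_{ij}=w_{|i-j|}\ \ (i\ne j),\qquad\kappa=\frac{n^2}{(n+1)(n+\bar m/2)},\\
b_i=W_{n+1-i}-W_i,\qquad c_i=W_{n+1-i}+W_i-2\bar m/n .
\end{gathered}
\end{equation}
Row $i$ of $A$ has sum $d_i=2-W_i-W_{n+1-i}$, so $\sum_{i<j}a_{ij}=n-\bar m$. The double sum in \eqref{eq:weighted} equals
\[
\sum_{i<j}a_{ij}\min\{R_{[i]},R_{[j]}\}+\sum_iW_{n+1-i}R_{[i]}
=\frac{n(n+1)}2+\frac12\sum_ib_iR_{[i]}-\frac12\sum_{i<j}a_{ij}|R_{[i]}-R_{[j]}| .
\]
Hence $\xi_{n,w}=T_1+T_2$, where
\begin{equation}\label{eq:split}
T_1:=\frac{3\kappa}{n^2}\sum_ib_iR_{[i]},\qquad
T_2:=\frac{3\kappa}{n^2}\sum_{i<j}a_{ij}\Big\{\frac{n+1}3-|R_{[i]}-R_{[j]}|\Big\}.
\end{equation}
Since $\sum_ib_i=0$, replacing $Y$ by $-Y$ changes the sign of $T_1$ and leaves $T_2$ unchanged. We shall see that $T_1$ is the source of the nearly parametric power of $\xi_{n,M}$. With uniform weights it involves only the $2M$ observations with the most extreme $X$. Harmonic weights spread it over the whole sample.
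\end{remark}

\begin{remark}[Relation to earlier proposals]
\citet{Xia} applied inverse distance weights to absolute rank differences, which gives a statistic of the type $T_2$. The parametric rate in Corollary~\ref{cor:harmonic} comes instead from $T_1$, and so from combining such weights with Lin and Han's convention $j_m(i)=i$. The penalized maximum in \eqref{eq:multi} follows the estimator of a quadratic functional in \citet{LM}, and iterated logarithms in multiscale testing go back to \citet{Spokoiny}. Power can also be gained by combining Chatterjee's coefficient with a classical statistic \citep{Bickel,Zhang}. The coefficients above use right NNs alone.
\end{remark}

\begin{remark}[Computation]
Direct evaluation of \eqref{eq:weighted} takes $O(n^2)$ operations. For $\xi_{n,M}$ and $\xi^\circ_{n,M}$, one can keep the counts and sums of the ranks in a sliding window of length $M$ in a binary indexed tree. Each inner sum then costs $O(\log n)$, whatever $M$ is, so $\xi_n^\star$ takes $O(n\log^2n)$ operations.
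\end{remark}

Both new coefficients estimate the same measure as Chatterjee's.

\begin{theorem}[Strong consistency]\label{thm:consistency}
For every law in $\mathcal P_c$ and all admissible weights, $\xi_{n,w}\to\xi$ and $\xi^\star_n\to\xi$ almost surely.
\end{theorem}

\section{Tests of independence}\label{sec:test}

\subsection{Properties under the null}

With the notation \eqref{eq:design}, define
\begin{equation}\label{eq:sigma}
\sigma_1^2:=\frac{3\|b\|_2^2}{4n^2},\qquad
\sigma_2^2:=\frac{\|c\|_2^2}{20n^2}+\frac{\|A\|_{\rm F}^2}{5n^2},\qquad
\sigma^2:=\sigma_1^2+\sigma_2^2 .
\end{equation}
These quantities depend only on $n$ and $w$.

\begin{theorem}[Central limit theorem under the null]\label{thm:null}
Under $H_0$ and for admissible weights, $\xi_{n,w}/\sigma$ converges in distribution to $N(0,1)$. In particular, whenever $1\le M\prec n$,
\[
\Big(\frac2{5nM}+\frac{8M}{15n^2}\Big)^{-1/2}\xi_{n,M}\ \text{ converges in distribution to }N(0,1).
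\]
\end{theorem}

The variance in the display was found by \citet[Theorem 3.1]{LH}, whose Theorem~3.2 gives the normal limit for $1\prec M\prec n^{1/4}$. The multiscale coefficient has smaller fluctuations, of the same order as those of Hoeffding's statistic.

\begin{theorem}[Order of $\xi^\star_n$ under the null]\label{thm:tight}
Under $H_0$, the sequence $n\xi_n^\star$ is bounded in probability.
\end{theorem}

\subsection{Simulation-based tests of independence}

We calibrate the tests as in \citet[Section 3.2]{LH}. Let $T$ be a function of $(R_{[1]},\dots,R_{[n]})$, and let $T^{(1)},\dots,T^{(B)}$ be its values on $B$ independent uniform permutations. For $\alpha\in(0,1)$ put
\[
\sT^T_{\alpha,B}:=\ind\Big[\frac{1+\sum_{k=1}^B\ind(T^{(k)}\ge T)}{1+B}\le\alpha\Big].
\]
We take for $T$ either $\xi_{n,w}$, or $\xi^\star_n$, or the larger of the values of $\xi_{n,w}$ on $[(X_i,Y_i)]_{i=1}^n$ and on $[(X_i,-Y_i)]_{i=1}^n$. By Remark~\ref{rem:split}, the last statistic is
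\[
\xi^\pm_{n,w}=|T_1|+T_2 .
\]
With uniform weights it is the test statistic $\xi^\pm_{n,M}$ of Lin and Han.

\begin{theorem}[Size validity and consistency]\label{thm:test}
Each of the three tests has size at most $\alpha$ for all $n$ and $B$. If $B\to\infty$ and the weights are admissible, each has power tending to one against every fixed law in $\mathcal P_c$ that violates $H_0$.
\end{theorem}

\section{Local power analysis}\label{sec:power}

Throughout this section $\alpha$ is fixed and $B\to\infty$. We begin with a result that needs no model.

\begin{theorem}[Fluctuations under arbitrary alternatives]\label{thm:general}
Let the weights be admissible, and let the $n$-th sample be drawn from any $\P_n\in\mathcal P_c$. Then
\[
\Var[\xi_{n,w}]\lesssim\sigma^2+\xi(\P_n)/n .
\]
If $\xi(\P_n)\prec n\sigma^2$, then $(\xi_{n,w}-\E[\xi_{n,w}])/\sigma$ converges in distribution to $N(0,1)$.
\end{theorem}

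\begin{remark}
The variance bound extends Theorem 4.1(ii) of \citet{LH} from Gaussian laws to all of $\mathcal P_c$. For $\xi_{n,M}$, the condition for normality reads $\xi(\P_n)\prec1/M+M/n$. When $M=1$ this is $\xi(\P_n)\to0$, the setting of \citet{ADN}.
\end{remark}

We turn to the model of Lin and Han.

\begin{assumption}\label{asp:gauss}
The law $\P_n$ is standard bivariate normal with correlation $\rho_n$, and $\rho_n\to0$.
\end{assumption}

Let $\nu_i:=\E[\Phi^{-1}(U_{[i]})]$ be the expected normal order statistics, and put
\[
\lambda:=\frac3{2\sqrt\pi\,n}\sum_{i=1}^nb_i\nu_i,\qquad
\zeta^*:=\sigma^{1/2}\wedge\frac\sigma\lambda .
\]
Here $\lambda>0$, because $b_i\nu_i\ge0$ for all $i$ and $b_n\nu_n>0$.

\begin{theorem}[Exact local power]\label{thm:power}
Suppose that Assumption~\ref{asp:gauss} holds and the weights are admissible. Let $q_{n,\alpha}$ be the $(1-\alpha)$-quantile of $|\sigma_1Z_1|+\sigma_2Z_2$. Then
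\begin{equation}\label{eq:power}
\P_n\Big(\sT_{\alpha,B}^{\xi^\pm_{n,w}}=1\Big)
=\P\Big(|\sigma_1Z_1+\lambda\rho_n|+\sigma_2Z_2+\frac{\sqrt3}\pi\rho_n^2\ge q_{n,\alpha}\Big)+o(1).
\end{equation}
In particular, the power tends to $1$ if $|\rho_n|\succ\zeta^*$, and to $\alpha$ if $|\rho_n|\prec\zeta^*$.
\end{theorem}

\begin{corollary}[The detection boundary of $\xi_{n,M}^\pm$]\label{cor:uniform}
For uniform weights with $1\le M\prec n$,
\[
\sigma_1^2\sim\frac{(M+1)(2M+1)}{4Mn^2},\qquad
\sigma_2^2\sim\frac2{5nM}+\frac M{30n^2},\qquad
\lambda\sim\frac{3(M+1)}n\sqrt{\frac{\log(n/M)}{2\pi}},
\]
and
\[
\zeta^*\asymp
\begin{cases}
(nM)^{-1/4},&M\le n^{1/2},\\
n^{-1/2}M^{1/4},&n^{1/2}\le M\le(n/\log n)^{2/3},\\
\{M\log(n/M)\}^{-1/2},&M\ge(n/\log n)^{2/3}.
\end{cases}
\]
Under Assumption~\ref{asp:gauss}, the test based on $\xi^\pm_{n,M}$ therefore behaves as follows.
\begin{enumerate}[itemsep=0ex,label=(\roman*)]
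\item If $M\lesssim(n/\log n)^{2/3}$, its power tends to $\alpha$ whenever $|\rho_n|\prec\zeta_{n,M}$.
\item If $M\succ(n/\log n)^{2/3}$, its power tends to $1$ along some sequence with $|\rho_n|\prec\zeta_{n,M}$.
\item For every $M\prec n$, its power tends to $\alpha$ whenever $|\rho_n|\lesssim n^{-1/2}$.
\end{enumerate}
\end{corollary}

\begin{remark}
Part (i) proves the conjecture in Remark 4.5 of \citet{LH} in the stated range, and part (ii) disproves it outside that range. The polynomial exponent that they predicted is correct throughout.

We report no new simulations, but \eqref{eq:power} can be compared with their Table~1. For $n=5000$, $M=200$ and $\sqrt n\rho_n=1,2,5$, the formula gives about $0.09$, $0.24$ and $0.97$. Their rejection frequencies are $0.091$, $0.229$ and $0.897$.
\end{remark}

Harmonic weights remove the limitation in part (iii). Put
\[
J:=\int_0^1\Phi^{-1}(u)\log\frac u{1-u}\,\d u\approx1.806,\qquad
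\gamma_M:=\sum_{m=1}^\infty\frac1{(m\vee M)^2}\le\frac2M .
\]

\begin{corollary}[The parametric rate with harmonic weights]\label{cor:harmonic}
Suppose that Assumption~\ref{asp:gauss} holds, and use the weights \eqref{eq:harmonic} with any $1\le M\prec n$.
\begin{enumerate}[itemsep=0ex,label=(\roman*)]
\item We have $\zeta^*\asymp n^{-1/2}$. Thus the test based on $\xi^\pm_{n,w}$ has power tending to one whenever $|\rho_n|\succ n^{-1/2}$.
\item If $\rho_n=\rho_0/\sqrt n$ with $\rho_0>0$, the one-sided test based on $\xi_{n,w}$ has power
\[
\Phi\big(\sqrt{\mathrm{eff}_M}\,\rho_0-\Phi^{-1}(1-\alpha)\big)+o(1),\qquad
\mathrm{eff}_M:=\frac{135J^2}{2\pi(7\pi^2+6+12\gamma_M)} .
\]
\end{enumerate}
\end{corollary}

\begin{remark}[Efficiency]
The one-sided Pearson test has the same limiting power with $1$ in place of $\mathrm{eff}_M$, so $\mathrm{eff}_M$ is the Pitman efficiency. It is about $0.739$ for $M=1$ and tends to about $0.934$ as $M\to\infty$. Spearman's and Kendall's tests have efficiency $9/\pi^2\approx0.912$. None of these three classical tests is consistent against all dependence.
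\end{remark}

The statistic $T_1$ responds to only one direction of departure from independence. The multiscale coefficient covers all directions.

\begin{assumption}\label{asp:smooth}
The family $\{\P_\rho\}\subset\mathcal P_c$ has functions $\delta_\rho$ such that $\delta_\rho/\rho$ converges in $L^2([0,1]^2)$ to some $\dot\delta\ne0$ as $\rho\to0$.
\end{assumption}

This clearly holds for mixtures of the independence copula with any other copula. It also holds in regular parametric models.

\begin{proposition}\label{prop:qmd}
Let $\P_\rho$ have a Lebesgue density $p_\rho$, and let $\P_0$ satisfy $H_0$. Suppose that $(\sqrt{p_\rho}-\sqrt{p_0})/\rho\to\dot\ell\sqrt{p_0}/2$ in $L^2(\mathbb R^2)$ as $\rho\to0$. If the score $\dot\ell$ is not $\P_0$-almost surely of the form $\ell_1(x)+\ell_2(y)$, then Assumption~\ref{asp:smooth} holds. If it is of this form, then every level $\alpha$ test of $H_0$ has power at most $\alpha+o(1)$ when $|\rho_n|\lesssim n^{-1/2}$.
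\end{proposition}

For $s\in(0,1]$ and $L>0$, let $\mathcal H(s,L)$ consist of the laws in $\mathcal P_c$ for which a version of $\delta$ satisfies $\|\delta(u,\cdot)-\delta(u',\cdot)\|\le L|u-u'|^s$ for all $u,u'$.

\begin{theorem}[Local power of the multiscale test]\label{thm:multi}\leavevmode
\begin{enumerate}[itemsep=0ex,label=(\roman*)]
\item Under Assumption~\ref{asp:smooth}, if $\rho_n\to0$ and $|\rho_n|\succ n^{-1/2}$, then
\[
\lim_{n\to\infty}\P_{\rho_n}\Big(\sT_{\alpha,B}^{\xi_n^\star}=1\Big)=1 .
\]
\item Let $s\in[1/4,1]$ and $L>0$. If $\epsilon_n\succ(n^{-1}\log\log n)^{4s/(4s+1)}$, then the power of $\sT_{\alpha,B}^{\xi_n^\star}$ tends to one uniformly over $\{\P\in\mathcal H(s,L):\xi(\P)\ge\epsilon_n\}$.
\item If instead $0<\epsilon_n\prec n^{-4s/(4s+1)}$, then every level $\alpha$ test has worst-case power at most $\alpha+o(1)$ over this set.
\end{enumerate}
\end{theorem}

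\begin{remark}
In the models of Proposition~\ref{prop:qmd}, no test detects $|\rho_n|\prec n^{-1/2}$, so the rate in (i) is optimal. Part (iii) follows from a classical construction \citep{IS} and is included to calibrate (ii). See \citet{BKS} for minimax tests of independence under conditions on the density.
\end{remark}

\section{Proof of the main results}\label{sec:proof}

We treat $\xi_{n,w}$ and $\xi^\circ_{n,M}$ together. In the \emph{weighted case}, $(A,b,c,\kappa)$ is given by \eqref{eq:design}. In the \emph{cyclic case}, $a_{ij}=1/M$ if the distance between $i$ and $j$ modulo $n$ lies in $\zahl M$ and $a_{ij}=0$ otherwise, $b=c=0$, and $\kappa=n/(n+1)$. The symbols $w$ and $\bar m$ then refer to the uniform weights. With the definitions \eqref{eq:split} and \eqref{eq:sigma}, the cyclic case has $T_1=0$, $T_2=\xi^\circ_{n,M}$ and $\sigma^2=2/(5nM)$.

In both cases $A$ is symmetric with zero diagonal, entries in $[0,1]$ and row sums $d_i\le2$. Moreover $c_i=\bar d-d_i$, where $\bar d$ is the average row sum. Using also $\sum_kW_k^2\le\bar m$, we have
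\begin{equation}\label{eq:basic}
\|A\|_{\rm op}\le2,\qquad|b_i|\vee|c_i|\le2,\qquad\|b\|_2^2\vee\|c\|_2^2\le4\bar m,\qquad\sigma^2\le C/n .
\end{equation}

\subsection{A coupling with the null}

Let $\Theta_1,\dots,\Theta_n$ be independent uniform variables on $[0,1]$, independent of $\bm U=(U_1,\dots,U_n)$. We realize $V_{[i]}$ as the $\Theta_i$-quantile of the law of $V$ given $U=U_{[i]}$, which does not change the law of the sample. For $t\in[0,1]$, define vectors $e(t)$, $e^0(t)$ and $\bm\delta(t)$ in $[-1,1]^n$ by
\[
e_i(t):=\ind(V_{[i]}\le t)-t,\qquad e_i^0(t):=\ind(\Theta_i\le t)-t,\qquad\delta_i(t):=\delta(U_{[i]},t).
\]
Then $V_{[i]}\le t$ if and only if $\Theta_i\le t+\delta_i(t)$, and $\E\int\|\bm\delta(t)\|_2^2\,\d t=n\xi/6$. Put
\[
\Psi_1(t,x):=-b^\top x,\qquad\Psi_2(t,x):=(1-2t)c^\top x+x^\top Ax,
\]
and, for $r=1,2$,
\[
N_r:=\frac3n\int_0^1\Psi_r(t,e^0(t))\,\d t,\qquad\mu_r:=\frac3n\int_0^1\E[\Psi_r(t,\bm\delta(t))]\,\d t .
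\]
The law of $(N_1,N_2)$ does not depend on that of $(X,Y)$.

\begin{proposition}\label{prop:coupling}
In both cases, for every law in $\mathcal P_c$, every $n\ge4$ and $r=1,2$,
\[
\E\big[(T_r/\kappa-\mu_r-N_r)^2\big]\le C\Big(\frac1{n^2}+\frac\xi n+\sigma\sqrt{\frac\xi n}\Big).
\]
\end{proposition}

The proof uses two lemmas. Like the other lemmas of this section, they are proved in the appendix. The first is the reason for requiring monotone weights. The second is a second moment bound from the theory of algorithmic stability \citep{BE,FV}.

\begin{lemma}\label{lem:delete}
Let $\Psi(x)$ be a linear combination, with coefficients in $[-2,2]$, of
\[
\sum_ix_i,\qquad\sum_iW_ix_i,\qquad\sum_iW_{n+1-i}x_i,\qquad\tfrac12x^\top Ax .
\]
Write $x^{(k)}$ for $x$ with its $k$-th coordinate deleted. There is a function $\Psi^-$ on $[-1,1]^{n-1}$ such that, for all $x\in[-1,1]^n$,
\[
\max_k|\Psi(x)-\Psi^-(x^{(k)})|\le C,\qquad\sum_k\{\Psi(x)-\Psi^-(x^{(k)})\}^2\le C\|x\|_2^2 .
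\]
\end{lemma}

\begin{lemma}\label{lem:stable}
Let $f(t)$ be a bounded measurable function of $t\in[0,1]$ and of the sample. Suppose that, for each $t$, replacing one observation changes $f(t)$ by at most $D$. Then
\[
\E\Big[\Big\{\frac1n\sum_{k=1}^nf(V_k)-\int_0^1f(t)\,\d t\Big\}^2\Big]\le16D^2+\frac2n\int_0^1\E[f(t)^2]\,\d t .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
Write $f_r(t):=\Psi_r(t,e(t))$.

\medskip\noindent
{\bf Step I.} We express $T_r$ through $f_r$. Since $\sum_k\ind(V_{[i]}\le V_k)=n+1-R_{[i]}$ and $\sum_ib_i=0$, we have $\sum_ib_iR_{[i]}=\sum_kf_1(V_k)$. Next,
\[
|R_{[i]}-R_{[j]}|=\sum_k\{e_i(V_k)-e_j(V_k)\}^2 .
\]
The identities $e_i(t)^2=t(1-t)+(1-2t)e_i(t)$, $d_i=\bar d-c_i$ and $\sum_ic_i=0$ give
\[
\sum_{i<j}a_{ij}\{e_i(t)-e_j(t)\}^2=\sum_id_ie_i(t)^2-e(t)^\top Ae(t)=\bar d\,\|e(t)\|_2^2-f_2(t).
\]
If $F_n$ is the empirical distribution function of $V_1,\dots,V_n$, then
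\[
\|e(t)\|_2^2=nF_n(t)\{1-F_n(t)\}+n\{F_n(t)-t\}^2 .
\]
The first term sums to $(n^2-1)/6$ over $t=V_1,\dots,V_n$. As $\sum_{i<j}a_{ij}=n\bar d/2$, we obtain
\[
\frac{nT_1}{3\kappa}=\frac1n\sum_kf_1(V_k),\qquad
\frac{nT_2}{3\kappa}=\frac1n\sum_kf_2(V_k)+\bar d\Big[\frac{n+1}{6n}-\sum_k\{F_n(V_k)-V_k\}^2\Big].
\]
The bracket is at most $1+n\sup_t|F_n(t)-t|^2$ in absolute value. By the Dvoretzky--Kiefer--Wolfowitz inequality, its second moment is at most $C$.

\medskip\noindent
{\bf Step II.} We compare $f_r(t)$ with its null version. Fix $t$, omit it from the vectors, and put $\varepsilon:=e-\bm\delta$ and $g:=\varepsilon-e^0$. Given $\bm U$, the triples $(e_i^0,\varepsilon_i,g_i)$ are independent and centered, with $|\varepsilon_i|\le1$ and $\E[g_i^2\mid\bm U]\le|\delta_i|$. Expanding,
\begin{align*}
f_1(t)-\Psi_1(t,e^0)-\Psi_1(t,\bm\delta)&=-b^\top g,\\
f_2(t)-\Psi_2(t,e^0)-\Psi_2(t,\bm\delta)&=(1-2t)c^\top g+2\bm\delta^\top A\varepsilon+g^\top A(\varepsilon+e^0).
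\end{align*}
In the last bilinear form, terms belonging to different unordered pairs $\{i,j\}$ are conditionally orthogonal. Put $\beta_i:=b_i^2+c_i^2+\sum_ja_{ij}^2$, so that $\beta_i\le C$ and $\sum_i\beta_i\le Cn^2\sigma^2$. Both right-hand sides then have conditional second moment at most
\[
C\|A\bm\delta\|_2^2+C\sum_i\beta_i|\delta_i|\le C\|\bm\delta\|_2^2+Cn\sigma\|\bm\delta\|_2 .
\]

Deleting from $\bm\delta$ the coordinate that belongs to $U_k$ leaves a function of the other $U_l$. Lemma~\ref{lem:delete} and the Efron--Stein inequality \citep[Theorem 3.1]{BLM} therefore give $\Var[\Psi_r(t,\bm\delta)]\le C\E\|\bm\delta\|_2^2$. Integrating over $t$ yields
\begin{equation}\label{eq:stepII}
\int_0^1\E\Big[\big\{f_r(t)-\Psi_r(t,e^0(t))-\E[\Psi_r(t,\bm\delta(t))]\big\}^2\Big]\d t\le C\big(n\xi+n\sigma\sqrt{n\xi}\big).
\end{equation}

\medskip\noindent
{\bf Step III.} We replace the average in Step I by an integral. The right-hand side of \eqref{eq:stepII} is at most $Cn$. Also $\E[\Psi_r(t,e^0)^2]\le C\sum_i\beta_i\le Cn$, and $|\Psi_r(t,\bm\delta)|\le C\sqrt n\|\bm\delta\|_2$ by \eqref{eq:basic}. Hence
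\[
\int_0^1\E[f_r(t)^2]\,\d t\le C(n+n^2\xi).
\]
If two samples differ in one observation, their vectors $e(t)$ agree after one coordinate is deleted from each. By Lemma~\ref{lem:delete}, their values of $f_r(t)$ differ by at most $C$. Lemma~\ref{lem:stable} now gives
\[
\E\Big[\Big\{\frac1n\sum_kf_r(V_k)-\int_0^1f_r(t)\,\d t\Big\}^2\Big]\le C(1+n\xi).
\]
Combining this with Step I and \eqref{eq:stepII}, and multiplying by $9/n^2$, proves the claim.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:null} and~\ref{thm:general}}\label{sec:clt}

\begin{proof}
{\bf Step I.} Let $h(v,v'):=\int_0^1\{\ind(v\le t)-t\}\{\ind(v'\le t)-t\}\,\d t$. This kernel is bounded by one and integrates to zero in each variable, and
\[
\|h\|^2=\iint(t\wedge t'-tt')^2\,\d t\,\d t'=\frac1{90}.
\]
Carrying out the integrals in the definition of $N_r$ gives
\[
N_1=\frac3n\sum_ib_i\Big(\Theta_i-\frac12\Big),\qquad
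N_2=\frac3n\sum_ic_i\Big(\Theta_i^2-\Theta_i+\frac16\Big)+\frac6n\sum_{i<j}a_{ij}h(\Theta_i,\Theta_j).
\]
All the summands are centered and mutually orthogonal, and the two polynomials have variances $1/12$ and $1/180$. So $N_1$ and $N_2$ are uncorrelated with variances $\sigma_1^2$ and $\sigma_2^2$. This holds in the cyclic case too.

Now let the weights be admissible. Markov's inequality gives $\sum_{m\le2\bar m}w_m\ge1/2$, and so $\sum_{m\le2\bar m}w_m^2\ge1/(8\bar m)$. Therefore $\|A\|_{\rm F}^2=2\sum_m(n-m)w_m^2\ge(n-2\bar m)/(4\bar m)$, and
\begin{equation}\label{eq:nsigma}
n\sigma\to\infty,\qquad\kappa\to1 .
\end{equation}

\medskip\noindent
{\bf Step II.} We show that, along any subsequence on which $\sigma_r/\sigma\to\varsigma_r$ for $r=1,2$,
\begin{equation}\label{eq:joint}
(N_1,N_2)/\sigma\ \text{ converges in distribution to }(\varsigma_1Z_1,\varsigma_2Z_2).
\end{equation}
Fix $\theta_1,\theta_2\in[-1,1]$. Then $n(\theta_1N_1+\theta_2N_2)=\sum_jD_j(\Theta_j)$, where
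\[
D_j(v):=3\theta_1b_j\Big(v-\frac12\Big)+3\theta_2c_j\Big(v^2-v+\frac16\Big)+6\theta_2\sum_{i<j}a_{ij}h(\Theta_i,v).
\]
The $D_j(\Theta_j)$ are martingale differences bounded by $C$. The sum of their conditional variances is $\Gamma:=\sum_j\|D_j\|^2$, and $\E[\Gamma]=n^2(\theta_1^2\sigma_1^2+\theta_2^2\sigma_2^2)$.

Let $\Gamma^{(i)}$ be the value of $\Gamma$ after $\Theta_i$ is resampled. Resampling moves $D_j$ by at most $Ca_{ij}$ in norm, so convexity gives $\Gamma-\Gamma^{(i)}\le C\sum_ja_{ij}\|D_j\|$. By the Efron--Stein inequality,
\[
\Var[\Gamma]\le\sum_i\E\big[(\Gamma-\Gamma^{(i)})_+^2\big]\le C\|A\|_{\rm op}^2\E[\Gamma]\le Cn^2\sigma^2 .
\]
By \eqref{eq:nsigma}, $\Gamma/(n\sigma)^2\to\theta_1^2\varsigma_1^2+\theta_2^2\varsigma_2^2$ in probability, and the normalized differences are uniformly $o(1)$. The martingale central limit theorem \citep[Corollary 3.1]{HH} and the Cram\'er--Wold device give \eqref{eq:joint}. In particular, $(N_1+N_2)/\sigma$ converges in distribution to $N(0,1)$ along the full sequence.

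\medskip\noindent
{\bf Step III.} By Proposition~\ref{prop:coupling} and \eqref{eq:nsigma}, $\xi_{n,w}/\kappa-(\mu_1+\mu_2)-(N_1+N_2)$ has second moment $O(\sigma^2+\xi(\P_n)/n)$. This second moment is $o(\sigma^2)$ if $\xi(\P_n)\prec n\sigma^2$. Theorem~\ref{thm:general} follows. Under $H_0$ we have $\xi=\mu_1=\mu_2=0$, which gives the first claim of Theorem~\ref{thm:null}. For uniform weights with $M\le n/2$,
\begin{equation}\label{eq:uniform}
\|b\|_2^2=\frac{(M+1)(2M+1)}{3M},\qquad\|c\|_2^2=\|b\|_2^2-\frac{(M+1)^2}n,\qquad\|A\|_{\rm F}^2=\frac{2n-M-1}M .
\end{equation}
Substituting these in \eqref{eq:sigma} gives the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:power}}

For $f\in L^2([0,1]^2)$, let $\bm f(t)$ be the vector with entries $f(U_{[i]},t)$, and put
\[
Q(f):=\frac1{2n}\int_0^1\E[\bm f(t)^\top A\bm f(t)]\,\d t .
\]
The quadratic term of $\mu_2$ is $6Q(\delta)$. The linear terms of $\mu_1$ and $\mu_2$ are controlled by
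\begin{equation}\label{eq:linear}
\frac1n\int_0^1\E\big[|b^\top\bm f(t)|+|c^\top\bm f(t)|\big]\,\d t\le4\sqrt{\bar m/n}\,\|f\|,
\end{equation}
which follows from \eqref{eq:basic} and the Cauchy--Schwarz inequality. We need two more lemmas.

\begin{lemma}\label{lem:Q}
In both cases $|Q(f)|\le\|f\|^2$. If $\bar m/n\to0$ and $f_n\to f$ in $L^2$, then $Q(f_n)\to\|f\|^2$.
\end{lemma}

\begin{lemma}\label{lem:MC}
Let $T$ be a rank statistic, let $a_n>0$, and let $B\to\infty$.
\begin{enumerate}[itemsep=0ex,label=(\alph*)]
\item If $T/a_n$ is bounded in probability under $H_0$ and tends to $+\infty$ in probability under $\P_n$, then $\P_n(\sT^T_{\alpha,B}=1)\to1$.
\item Suppose that $T/a_n$ converges in distribution to $\mathcal T$ under $H_0$ and to $\mathcal T'$ under $\P_n$, that both limits have continuous laws, and that $\P(\mathcal T\ge q)=\alpha$ has a unique solution $q$. Then $\P_n(\sT^T_{\alpha,B}=1)\to\P(\mathcal T'\ge q)$.
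\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
{\bf Step I.} We compute the shifts $\mu_r$. Put $x=\Phi^{-1}(u)$ and $y=\Phi^{-1}(t)$. For $|\rho|\le1/2$, Taylor's formula gives
\[
\delta_\rho(u,t)=\Phi\Big(\frac{y-\rho x}{\sqrt{1-\rho^2}}\Big)-\Phi(y),\qquad
|\delta_\rho(u,t)+\rho x\varphi(y)|\le C\rho^2(1+x^2+y^2).
\]
Thus $\|\delta_\rho-\rho\dot\delta\|\le C\rho^2$ with $\dot\delta(u,t):=-x\varphi(y)$, and $\xi(\P_n)=O(\rho_n^2)$. We have
\[
\int_0^1\varphi(y)\,\d t=\frac1{2\sqrt\pi},\qquad\int_0^1(1-2t)\varphi(y)\,\d t=0,\qquad6\|\dot\delta\|^2=\frac{\sqrt3}\pi .
\]
Applying \eqref{eq:linear} to $\delta_{\rho_n}-\rho_n\dot\delta$ and Lemma~\ref{lem:Q} to $\delta_{\rho_n}/\rho_n$, we get
\[
\mu_1=\lambda\rho_n+o(\rho_n^2),\qquad\mu_2=\frac{\sqrt3}\pi\rho_n^2+o(\rho_n^2).
\]
(If $\rho_n=0$, both shifts vanish.) By \eqref{eq:nsigma}, $1/n=o(\sigma)$, and hence $\rho_n^2/n=o\{(\sigma+\rho_n^2)^2\}$. Proposition~\ref{prop:coupling} therefore gives
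\begin{equation}\label{eq:expansion}
\frac{T_1}\kappa=N_1+\lambda\rho_n+o_\P(\sigma+\rho_n^2),\qquad
\frac{T_2}\kappa=N_2+\frac{\sqrt3}\pi\rho_n^2+o_\P(\sigma+\rho_n^2).
\end{equation}

\medskip\noindent
{\bf Step II.} It suffices to prove \eqref{eq:power} along subsequences on which
\[
\sigma_r/\sigma\to\varsigma_r,\qquad\lambda\rho_n/\sigma\to\eta_1\in[-\infty,\infty],\qquad\sqrt3\rho_n^2/(\pi\sigma)\to\eta_2\in[0,\infty].
\]
Since $\varsigma_1^2+\varsigma_2^2=1$, the variable $|\varsigma_1Z_1|+\varsigma_2Z_2$ has a continuous law and a unique $(1-\alpha)$-quantile $q$. Hence $q_{n,\alpha}/\sigma\to q$. By \eqref{eq:joint} and \eqref{eq:expansion}, this variable is also the null limit of $\xi^\pm_{n,w}/\sigma$.

If $\eta_1$ and $\eta_2$ are finite, the limit under $\P_n$ is $|\varsigma_1Z_1+\eta_1|+\varsigma_2Z_2+\eta_2$. By Lemma~\ref{lem:MC}(b), both sides of \eqref{eq:power} then tend to the probability that this variable is at least $q$. If $\eta_1$ or $\eta_2$ is infinite, \eqref{eq:expansion} shows that $\xi_{n,w}^\pm/\sigma\to\infty$ in probability, and both sides tend to one by Lemma~\ref{lem:MC}(a).

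Finally, $|\rho_n|\prec\zeta^*$ forces $\eta_1=\eta_2=0$, and $|\rho_n|\succ\zeta^*$ forces one of them to be infinite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:multi}}

\begin{proof}
{\bf Step I.} We work in the cyclic case. Let $\P_n\in\mathcal P_c$ have the function $\delta^{(n)}$. We claim that the power tends to one if some sequence $M\in\mathcal M_n$ satisfies
\begin{equation}\label{eq:criterion}
\pen(M)\prec\xi(\P_n),\qquad\liminf_{n\to\infty}Q(\delta^{(n)})/\|\delta^{(n)}\|^2>0 .
\end{equation}
Indeed, $n/M\ge4$ implies $\sigma+1/n\le C\pen(M)\prec\xi(\P_n)$. Proposition~\ref{prop:coupling} and $\E[N_2^2]=\sigma^2$ then give
\[
\xi_n^\star\ge\xi^\circ_{n,M}-\pen(M)=6\kappa Q(\delta^{(n)})+o_\P\{\xi(\P_n)\}.
\]
Since $n\xi(\P_n)\to\infty$, it follows that $n\xi^\star_n\to\infty$ in probability. Theorem~\ref{thm:tight} and Lemma~\ref{lem:MC}(a) prove the claim.

\medskip\noindent
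{\bf Step II.} In part (i), $z_n:=n\xi(\P_{\rho_n})\sim6n\rho_n^2\|\dot\delta\|^2\to\infty$, and $z_n\le n$. For large $n$ we can therefore choose $M\in\mathcal M_n$ with $z_n/2<n/M\le z_n$. Then
\[
n\pen(M)\le\sqrt{z_n}\log\log z_n\prec z_n .
\]
Also $M/n\to0$, so Lemma~\ref{lem:Q}, applied to $\delta_{\rho_n}/\rho_n$, shows that the ratio in \eqref{eq:criterion} tends to one. This proves (i).

\medskip\noindent
{\bf Step III.} For part (ii), let $\P\in\mathcal H(s,L)$ and $M\le n/8$. With indices modulo $n$,
\[
Q(\delta)=\|\delta\|^2-\frac1{2nM}\sum_{m=1}^M\sum_{i=1}^n\E\|\delta_i-\delta_{i+m}\|^2 .
\]
If $i,j\in\zahl n$ and $|i-j|\le3M$, then $\E[(U_{[i]}-U_{[j]})^2]\le12M^2/n^2$. Jensen's inequality gives
\[
\E\|\delta_i-\delta_j\|^2\le\omega:=12L^2(M/n)^{2s}.
\]
For fixed $m$, the terms with $i+m\le n$ thus sum to at most $n\omega$. The other terms sum to at most $2\sum_{i\in I}\E\|\delta_i\|^2$, where $I$ consists of the first $M$ and the last $M$ indices. For $i\le M$,
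\[
\E\|\delta_i\|^2\le\frac12\sum_{k=0}^3\E\|\delta_{i+kM}\|^2+2\omega,
\]
and the mirror inequality holds for $i>n-M$. The $8M$ indices on the right-hand sides are distinct, so $2\sum_{i\in I}\E\|\delta_i\|^2\le n\|\delta\|^2+n\omega$. We conclude that
\[
Q(\delta)\ge\tfrac12\|\delta\|^2-\omega .
\]
Because $s\ge1/4$, we can choose $M\in\mathcal M_n$ with $n/M\asymp(n/\log\log n)^{2/(4s+1)}$. Then
\[
\omega+\pen(M)\lesssim(n^{-1}\log\log n)^{4s/(4s+1)}\prec\epsilon_n .
\]
So \eqref{eq:criterion} holds along every sequence $\P_n\in\mathcal H(s,L)$ with $\xi(\P_n)\ge\epsilon_n$. This proves (ii).

\medskip\noindent
{\bf Step IV.} For part (iii), let $K:=\lceil n^{2/(4s+1)}\rceil$ and $a:=\sqrt{10\epsilon_n}$. For $\tau\in\{-1,1\}^K$ put $f_\tau(u):=a\tau_{\lceil Ku\rceil}\sin(2\pi Ku)$. For large $n$, the function $1+f_\tau(u)(1-2v)$ is a copula density, with $\delta(u,t)=f_\tau(u)t(1-t)$ and $\xi=a^2/10=\epsilon_n$. Its law belongs to $\mathcal H(s,L)$ for large $n$, because
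\[
|f_\tau(u)-f_\tau(u')|\le2\pi aK^s|u-u'|^s\quad\text{and}\quad aK^s\to0 .
\]
Average the law of the sample over a uniformly distributed $\tau$. The likelihood ratio of this mixture with respect to the uniform law has second moment
\[
\E_{\tau,\tau'}\Big[\Big(1+\frac{a^2}{6K}\sum_{k=1}^K\tau_k\tau_k'\Big)^n\Big]\le\Big\{\cosh\Big(\frac{na^2}{6K}\Big)\Big\}^K\le\exp\Big(\frac{n^2a^4}{72K}\Big)\to1,
\]
where $\tau'$ is an independent copy of $\tau$. The total variation distance between the mixture and the uniform law therefore tends to zero, which proves (iii).
\end{proof}

\appendix

\section{Proof of the remaining results}

\subsection{Proofs of results in Section~\ref{sec:coef}}

\begin{proof}[Proof of Theorem~\ref{thm:consistency}]
The double sum in \eqref{eq:weighted} equals $\sum_k\Pi(V_k)$, where
\[
\Pi(t):=\tfrac12x(t)^\top Ax(t)+\sum_iW_{n+1-i}x_i(t)\in[0,n],\qquad x_i(t):=\ind(V_{[i]}\ge t).
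\]
In the cyclic case, the double sum divided by $M$ has the same form without the linear term. Replacing one observation moves one of the points $V_k$ and, by Lemma~\ref{lem:delete}, changes each $\Pi(t)$ by at most $C$. Hence $\xi_{n,w}$ and every $\xi^\circ_{n,M}$ change by at most $C/n$. McDiarmid's inequality, a union bound and the Borel--Cantelli lemma give, almost surely,
\[
\xi_{n,w}-\E[\xi_{n,w}]\to0,\qquad\max_{M\in\mathcal M_n}\big|\xi^\circ_{n,M}-\E[\xi^\circ_{n,M}]\big|\to0 .
\]
By Proposition~\ref{prop:coupling}, \eqref{eq:linear} and Lemma~\ref{lem:Q}, $\E[\xi_{n,w}]=6Q(\delta)+o(1)\to\xi$. Likewise $\E[\xi^\circ_{n,M}]=6Q(\delta)+O(n^{-1/2})$ uniformly in $M$. Since $6Q(\delta)\le\xi$ and $\pen(M)>0$, we get $\limsup\xi^\star_n\le\xi$. Taking $M\asymp\sqrt n$ in Lemma~\ref{lem:Q} gives $\liminf\xi^\star_n\ge\xi$.
\end{proof}

\subsection{Proofs of results in Section~\ref{sec:test}}

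\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Fix $M\in\mathcal M_n$ and put $K:=n/M$. Then $\|A\|_{\rm F}^2=2K$ and $n\pen(M)=\sqrt K\log\log K$. Under $H_0$, Proposition~\ref{prop:coupling} gives $n\xi^\circ_{n,M}=\kappa nN_2+\mathcal R$ with $\E[\mathcal R^2]\le C$. In particular, $\E[(n\xi^\circ_{n,M})^2]\le CK$.

The vector $e^0(t)$ has independent centered entries in $[-1,1]$, and $A$ has zero diagonal. The Hanson--Wright inequality \citep[Theorem 1.1]{RV} states in this situation that, for $y>0$,
\[
\P\big(|e^0(t)^\top Ae^0(t)|>y\big)\le2\exp\Big\{-\frac1C\Big(\frac{y^2}{\|A\|_{\rm F}^2}\wedge\frac y{\|A\|_{\rm op}}\Big)\Big\}.
\]
It follows that $\E[\exp\{12e^0(t)^\top Ae^0(t)/\sqrt K\}]\le C$ whenever $K$ exceeds a universal constant $K_1\ge4$. Jensen's inequality in $t$ gives $\E[\exp(4nN_2/\sqrt K)]\le C$. For $K>K_1$, therefore,
\[
\P\big(\xi^\circ_{n,M}>\pen(M)\big)\le\P\Big(nN_2>\frac{\sqrt K}2\log\log K\Big)+\P\Big(\mathcal R>\frac{\sqrt K}2\log\log K\Big)\le\frac C{\log^2K}.
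\]
The values of $K$ form a geometric progression with ratio two. For $y\ge K_1$, we use the last bound when $K>y$ and Chebyshev's inequality when $K\le y$. This yields
\[
\P(n\xi_n^\star>y)\le\sum_{K>y}\frac C{\log^2K}+\sum_{K\le y}\frac{CK}{y^2}\le\frac C{\log y}.
\]
The largest $M\in\mathcal M_n$ has $K<8$, and its term bounds $n\xi_n^\star$ from below by a variable with second moment at most $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Under $H_0$ the variables $T,T^{(1)},\dots,T^{(B)}$ are exchangeable, which gives the bound on the size. By Theorems~\ref{thm:null} and~\ref{thm:tight}, all three statistics are $O_\P(n^{-1/2})$ under $H_0$. Under a fixed alternative, their lower limits are almost surely at least $\xi>0$ by Theorem~\ref{thm:consistency}. Apply Lemma~\ref{lem:MC}(a) with $a_n=n^{-1/2}$.
\end{proof}

\subsection{Proofs of results in Section~\ref{sec:power}}

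\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
The formulas for $\sigma_1$ and $\sigma_2$ follow from \eqref{eq:uniform}. Let $\Sigma_m$ be the expected sum of the $m$ largest of $n$ independent standard normal variables $X_1,\dots,X_n$. Since $\nu_{n+1-i}=-\nu_i$,
\[
\lambda=\frac3{\sqrt\pi\,n}\sum_kW_k\nu_{n+1-k}=\frac3{\sqrt\pi\,nM}\sum_{m=1}^M\Sigma_m .
\]
Jensen's inequality gives $\exp(\theta\Sigma_m/m)\le(n/m)\exp(\theta^2/2)$ for all $\theta>0$. Hence $\Sigma_m\le m\sqrt{2\log(n/m)}$.

For a lower bound, let $m\le n/2$. The function $u\mapsto\{\Phi^{-1}(u)\}_+$ is convex, so the positive part of $X_{[n+1-m]}$ has mean at least $\Phi^{-1}\{1-m/(n+1)\}$. Its negative part is at most $(2/n)\sum_i(X_i)_-$, whose mean is less than one. Thus
\[
\Sigma_m/m\ge\nu_{n+1-m}\ge\Phi^{-1}\{1-m/(n+1)\}-1 .
\]
So $\Sigma_m\sim m\sqrt{2\log(n/m)}$ uniformly in $m\le M$. The formula for $\lambda$ follows because
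\[
\frac1M\sum_{m=1}^Mm\sqrt{\log(n/m)}=\frac{M+1}2\sqrt{\log(n/M)}+O(M).
\]

We now have
\[
\sigma^{1/2}\asymp(nM)^{-1/4}\vee(n^{-1/2}M^{1/4}),\qquad
\frac\sigma\lambda\asymp\frac{(n^{1/2}M^{-3/2})\vee M^{-1/2}}{\sqrt{\log(n/M)}} .
\]
For $M\le n^{1/2}$ the first quantity is of smaller order than the second. For $M\ge n^{1/2}$, the ratio of the second to the first has order $\chi:=[n/\{M^{3/2}\log(n/M)\}]^{1/2}$. According as $M\lesssim$, $\gtrsim$ or $\succ(n/\log n)^{2/3}$, we have $\chi\gtrsim1$, $\chi\lesssim1$ or $\chi\to0$. This gives the three regimes.

In case (i), $\zeta^*\asymp\zeta_{n,M}$. In case (ii), $\zeta^*/\zeta_{n,M}\asymp\chi\vee\{\log(n/M)\}^{-1/2}\to0$, and we may take $\rho_n=(\zeta^*\zeta_{n,M})^{1/2}$. In all regimes $\sqrt n\,\zeta^*\to\infty$. Theorem~\ref{thm:power} now gives (i)--(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:harmonic}]
For $u\in(0,1)$ we have $\Lambda W_{\lceil nu\rceil}\to-\log u$ and $0\le\Lambda W_{\lceil nu\rceil}\le1-\log u$. By dominated convergence, in $L^2([0,1])$,
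\[
\Lambda b_{\lceil nu\rceil}\to\log\frac u{1-u},\qquad\Lambda c_{\lceil nu\rceil}\to-\log\{u(1-u)\}-2 .
\]
The first limit has squared norm $\pi^2/3$, the variance of the logistic law. Since $\Var[\log U]=1$, the parallelogram law shows that the second has squared norm $4-\pi^2/3$. Also
\[
\Lambda^2\|A\|_{\rm F}^2/n=2\sum_{m\le n}(1-m/n)(m\vee M)^{-2}=2\gamma_M+O(n^{-1}\log n).
\]
Finally, $\nu_{\lceil nu\rceil}\to\Phi^{-1}(u)$ in $L^2([0,1])$, by the usual convergence of exact scores to a square integrable score function \citep[Section 6.1]{HSS}. Hence
\[
n\Lambda^2\sigma_1^2\to\frac{\pi^2}4,\qquad
n\Lambda^2\sigma_2^2=\frac{12-\pi^2}{60}+\frac{2\gamma_M}5+o(1),\qquad
\Lambda\lambda\to\frac{3J}{2\sqrt\pi},
\]
and so $\lambda^2/(n\sigma^2)=\mathrm{eff}_M+o(1)$. Thus $\sigma/\lambda\asymp n^{-1/2}\prec\sigma^{1/2}$, and (i) follows from Theorem~\ref{thm:power}.

In (ii), $\rho_n^2=o(\sigma)$, so \eqref{eq:expansion} gives $\xi_{n,w}/\sigma=(N_1+N_2)/\sigma+\sqrt{\mathrm{eff}_M}\,\rho_0+o_\P(1)$. Apply Lemma~\ref{lem:MC}(b) along subsequences on which $\gamma_M$ converges.
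\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:qmd}]
Let $\bar p_\rho$ be the product of the two marginal densities of $\P_\rho$, and let $F_\rho,G_\rho$ be the marginal distribution functions. Differentiability in quadratic mean passes to the law of any statistic, and the new score is the conditional expectation of the old one \citep{LY}. Applying this to $X$ and to $Y$, we obtain in $L^2(\mathbb R^2)$
\begin{equation}\label{eq:interaction}
\frac{\sqrt{p_\rho}-\sqrt{\bar p_\rho}}\rho\to\frac12\tilde\ell\sqrt{p_0},\qquad
\tilde\ell:=\dot\ell-\E_0[\dot\ell\mid X]-\E_0[\dot\ell\mid Y].
\end{equation}
The score is additive exactly when $\tilde\ell=0$. In that case, for $|\rho_n|\lesssim n^{-1/2}$, the squared Hellinger distance between $p_{\rho_n}$ and the null density $\bar p_{\rho_n}$ is $o(1/n)$. The total variation distance between the laws of the two samples then tends to zero, which proves the second claim.

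Suppose that $\tilde\ell\ne0$. The formula $(I_\rho\phi)(x,y):=\phi(F_\rho(x),G_\rho(y))\sqrt{\bar p_\rho(x,y)}$ defines a linear isometry from $L^2([0,1]^2)$ into $L^2(\mathbb R^2)$. We have $I_\rho\phi\to I_0\phi$ for continuous $\phi$, and hence by density for all $\phi$. The limit in \eqref{eq:interaction} equals $I_0\phi$ for $\phi(u,v):=\tilde\ell(F_0^{-1}(u),G_0^{-1}(v))/2$, and $\phi\ne0$.

Write the copula density of $\P_\rho$ as $(1+r_\rho)^2$ with $r_\rho\ge-1$. Then $I_\rho r_\rho=\sqrt{p_\rho}-\sqrt{\bar p_\rho}$. By \eqref{eq:interaction}, $I_\rho(r_\rho/\rho-\phi)\to0$, and so $r_\rho/\rho\to\phi$. Now
\[
\delta_\rho(u,t)=2\int_0^tr_\rho(u,v)\,\d v+\int_0^tr_\rho(u,v)^2\,\d v .
\]
The last term is at most $k_\rho(u):=\int_0^1r_\rho(u,v)^2\,\d v\le2$. As $k_\rho\to0$ in measure and $k_\rho/\rho^2$ converges in $L^1$, we have $\int k_\rho^2/\rho^2\to0$. Therefore $\delta_\rho/\rho$ converges in $L^2$ to $2\int_0^t\phi(u,v)\,\d v$, which is not the zero function.
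\end{proof}

\subsection{Proofs of results in Section~\ref{sec:proof}}

\begin{proof}[Proof of Lemma~\ref{lem:delete}]
We treat the four functions separately. In each case $\Psi^-$ is given by the same formula for a sequence of length $n-1$, with $w$ and $W$ unchanged. It suffices to bound $|\Psi(x)-\Psi^-(x^{(k)})|$ by $\sum_i\Omega_{ki}|x_i|$ for a nonnegative matrix $\Omega$ whose row and column sums are at most $C$, since then $\|\Omega\|_{\rm op}\le C$.

For $\sum_ix_i$ the difference is $x_k$. For $\sum_iW_ix_i$ it is $W_kx_k-\sum_{i>k}w_{i-1}x_i$. Here the row sums are at most $2$, and so are the column sums, because $(i-1)w_{i-1}\le1$ by monotonicity. The third function is the mirror image of the second.

Finally, $\frac12x^\top Ax=\sum_{i=1}^n\sum_mw_mx_ix_{i+m}$. Here $x_j=0$ for $j\notin\zahl n$ in the weighted case, and indices are read modulo the length in the cyclic case. Deleting $x_k$ removes the pairs that contain it and shortens by one the lag of each pair that straddles it. With $w_m=0$ for $m>n$, the difference is
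\[
x_k\sum_mw_m(x_{k-m}+x_{k+m})-\sum_{l,m\ge1}(w_{l+m-1}-w_{l+m})x_{k-l}x_{k+m}.
\]
The coefficients in the double sum are nonnegative and telescope in $m$. The absolute value is therefore at most $2|x_k|+\sum_lw_l|x_{k-l}|$, which has the required form.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Take an independent copy of the sample. Let $f^k$ be $f$ with observation $k$ replaced by its copy, and let $f^{kl}$ be $f$ with observations $k$ and $l$ both replaced. Put
\[
\Delta_k:=f^k(V_k)-\int f^k,\qquad\Delta_k^l:=f^{kl}(V_k)-\int f^{kl}\quad(l\ne k).
\]
The quantity in braces in the lemma differs from $n^{-1}\sum_k\Delta_k$ by at most $2D$. As $V_k$ is uniform and independent of $f^k$, we have $\E[\Delta_k^2]\le\int\E[f^2]$.

Both $\Delta_l$ and $\Delta_l^k$ integrate to zero over observation $l$, on which $\Delta_k^l$ does not depend. The same holds with $k$ and $l$ exchanged. Hence
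\[
\E[\Delta_k\Delta_l]=\E[(\Delta_k-\Delta_k^l)(\Delta_l-\Delta_l^k)]\le4D^2 .
\]
Thus $\E[(n^{-1}\sum_k\Delta_k)^2]\le4D^2+n^{-1}\int\E[f^2]$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Q}]
Since $\|A\|_{\rm op}\le2$ and $\E\int\|\bm f(t)\|_2^2\,\d t=n\|f\|^2$, we have
\[
|Q(f)-Q(g)|\le\|f-g\|\,\|f+g\| .
\]
This gives the first claim and reduces the second to a fixed Lipschitz function $f$. In both cases $Q(f)$ is the $w$-weighted average over $m$ of
\[
\frac1n\sum_i\E\int_0^1f(U_{[i]},t)f(U_{[i+m]},t)\,\d t,
\]
where the $m$ terms with $i+m>n$ are omitted or read cyclically. For the other terms, $\E[U_{[i+m]}-U_{[i]}]=m/(n+1)$. The display therefore equals $\|f\|^2+O(m/n)$, with a constant that depends only on $f$. Hence $Q(f)=\|f\|^2+O(\bar m/n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:MC}]
Let $S_n(y):=\P_{H_0}(T/a_n\ge y)$. Given the data, the number of $k$ with $T^{(k)}\ge T$ is binomial with parameters $B$ and $S_n(T/a_n)$. The simulated $p$-value is therefore $S_n(T/a_n)+o_\P(1)$. In (a), this tends to zero in probability. In (b), $S_n$ converges uniformly to $S(y):=\P(\mathcal T\ge y)$, so the $p$-value converges in distribution to $S(\mathcal T')$. We have $S(\mathcal T')\le\alpha$ exactly when $\mathcal T'\ge q$, and $\P\{S(\mathcal T')=\alpha\}=\P(\mathcal T'=q)=0$. This proves (b).
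\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Auddy et~al.(2024)]{ADN}
Auddy, A., Deb, N., and Nandy, S. (2024). Exact detection thresholds and minimax optimality of Chatterjee's correlation coefficient. \emph{Bernoulli}, 30(2):1640--1668.

\bibitem[Azadkia and Dette(2026)]{AD}
Azadkia, M. and Dette, H. (2026). Kernel estimation of Chatterjee's dependence coefficient. arXiv:2602.14206.

\bibitem[Berrett et~al.(2021)]{BKS}
Berrett, T.~B., Kontoyiannis, I., and Samworth, R.~J. (2021). Optimal rates for independence testing via $U$-statistic permutation tests. \emph{Annals of Statistics}, 49(5):2457--2490.

\bibitem[Bickel(2022)]{Bickel}
Bickel, P.~J. (2022). Measures of independence and functional dependence. arXiv:2206.13663.

\bibitem[Boucheron et~al.(2013)]{BLM}
Boucheron, S., Lugosi, G., and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Bousquet and Elisseeff(2002)]{BE}
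Bousquet, O. and Elisseeff, A. (2002). Stability and generalization. \emph{Journal of Machine Learning Research}, 2:499--526.

\bibitem[Cao and Bickel(2020)]{CaoBickel}
Cao, S. and Bickel, P.~J. (2020). Correlations with tailored extremal properties. arXiv:2008.10177.

\bibitem[Chatterjee(2021)]{Chatterjee}
Chatterjee, S. (2021). A new coefficient of correlation. \emph{Journal of the American Statistical Association}, 116(536):2009--2022.

\bibitem[Deb et~al.(2020)]{DGS}
Deb, N., Ghosal, P., and Sen, B. (2020). Measuring association on topological spaces using kernels and geometric graphs. arXiv:2010.01768.

\bibitem[Dette and Han(2026)]{DetteHan}
Dette, H. and Han, F. (2026). Efficient estimation of measures of functional dependence. arXiv:2610.25421.

\bibitem[Dette et~al.(2013)]{DSS}
Dette, H., Siburg, K.~F., and Stoimenov, P.~A. (2013). A copula-based non-parametric measure of regression dependence. \emph{Scandinavian Journal of Statistics}, 40(1):21--41.

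\bibitem[Feldman and Vondr\'ak(2018)]{FV}
Feldman, V. and Vondr\'ak, J. (2018). Generalization bounds for uniformly stable algorithms. In \emph{Advances in Neural Information Processing Systems 31}.

\bibitem[H\'ajek et~al.(1999)]{HSS}
H\'ajek, J., \v{S}id\'ak, Z., and Sen, P.~K. (1999). \emph{Theory of Rank Tests}, 2nd edition. Academic Press.

\bibitem[Hall and Heyde(1980)]{HH}
Hall, P. and Heyde, C.~C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

\bibitem[Hoeffding(1948)]{Hoeffding}
Hoeffding, W. (1948). A non-parametric test of independence. \emph{Annals of Mathematical Statistics}, 19(4):546--557.

\bibitem[Ingster and Suslina(2003)]{IS}
Ingster, Y.~I. and Suslina, I.~A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.

\bibitem[Laurent and Massart(2000)]{LM}
Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. \emph{Annals of Statistics}, 28(5):1302--1338.

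\bibitem[Le~Cam and Yang(1988)]{LY}
Le~Cam, L. and Yang, G.~L. (1988). On the preservation of local asymptotic normality under information loss. \emph{Annals of Statistics}, 16(2):483--520.

\bibitem[Lin and Han(2023)]{LH}
Lin, Z. and Han, F. (2023). On boosting the power of Chatterjee's rank correlation. \emph{Biometrika}, 110(2):283--299. arXiv:2108.06828.

\bibitem[Ngou et~al.(2026)]{BRACE}
Ngou, M.~H., Li, Y., Lin, Z., and Cai, Z. (2026). BRACE: Blockwise rank aggregation for correlation estimation. arXiv:2609.28269.

\bibitem[Rudelson and Vershynin(2013)]{RV}
Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electronic Communications in Probability}, 18(82):1--9.

\bibitem[Shi et~al.(2022)]{SDH}
Shi, H., Drton, M., and Han, F. (2022). On the power of Chatterjee's rank correlation. \emph{Biometrika}, 109(2):317--333.

\bibitem[Spokoiny(1996)]{Spokoiny}
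Spokoiny, V.~G. (1996). Adaptive hypothesis testing using wavelets. \emph{Annals of Statistics}, 24(6):2477--2498.

\bibitem[Xia et~al.(2025)]{Xia}
Xia, L., Cao, R., Du, J., and Chen, X. (2025). The improved correlation coefficient of Chatterjee. \emph{Journal of Nonparametric Statistics}, 37.

\bibitem[Zhang(2023)]{Zhang}
Zhang, Q. (2023). On relationships between Chatterjee's and Spearman's correlation coefficients. arXiv:2302.10131.

\bibitem[Zhang et~al.(2022)]{ZCZ}
Zhang, Y., Chen, C., and Zhu, L. (2022). Sliced independence test. \emph{Statistica Sinica}, 32:2477--2496.

\end{thebibliography}

\end{document}
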